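\documentclass[preprint,pre]{revtex4}
\usepackage{amsmath,amssymb}

\begin{document}

\title{Exact densities and multifractal exponents of the Fisher zeros of diamond-decorated Ising models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We obtain in closed form the density of Fisher zeros of the square Ising model with $n$ levels of diamond decoration, for every $n$ and every cell of $b$ chains of $s$ bonds. We prove that the renormalization map stretches the zero locus least at the ferromagnetic critical point. This gives the sharp rate at which the zeros approach the Julia set, and the exact generalized dimension $D_{-\infty}$ of their limiting distribution. The information dimension $D_1$ is also found for all $b,s$, and $D_\infty$ for odd $b,s$ and for the ordinary diamond. For the ordinary diamond, $D_{-\infty}=2.6765\ldots$, $D_1=3/2$ and $D_\infty=1.2297\ldots$, and the complex internal energy is H\"older continuous in the whole plane with optimal exponent $D_\infty-1$.
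\end{abstract}

\maketitle

\section{introduction}

Spin models on hierarchical lattices have been studied since about 1980 as systems for which the Migdal-Kadanoff recursion is exact \cite{BO,KG}. The best known example is the diamond lattice, where each bond is repeatedly replaced by $b$ parallel chains of $s$ bonds. Its thermodynamics is encoded in a single rational map of the temperature.

Derrida, De Seze and Itzykson found that the complex-temperature zeros of this model accumulate on the Julia set of the map \cite{DDI,DIL}. Their limiting distribution is the measure of maximal entropy \cite{Ly,FLM,BL,BLR}. Its generalized dimensions $D_q$ and singularity spectrum $f(\alpha)$ were computed numerically in Refs.~\cite{JKP,HL}. The closest rigorous results concern particular parts of the Julia set. For $s=2$, Bleher and Lyubich proved that the internal energy is continuous up to the boundary of the low-temperature domain, and they found the critical exponent typical for harmonic measure on that boundary \cite{BL}. Qiao studied such questions for Potts models \cite{Qiao}. Ishii related the real critical exponent to the scaling of the measure at the critical point \cite{Ishii}. To our knowledge, the range of scaling exponents over the whole Julia set has not been determined rigorously.

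On the square lattice, the zeros lie on Fisher's two circles \cite{Fisher,BK}, with a density calculated by Lu and Wu \cite{LW}. The diamond-decorated square lattice \cite{HLL} interpolates between this case and the hierarchical one. For $b=s=2$, Chou and Huang \cite{CH} described its zeros at each decoration-level $n$. They computed the density numerically for $n=1,2$, conjectured its shape for larger $n$, and plotted numerical curves of $D_q$ and $f(\alpha)$ for the limit.

Here we give the density for all $n$ and all $b,s\ge2$, and we determine the multifractal exponents of the limit. Let $\lambda$ be the thermal eigenvalue at the ferromagnetic fixed point. We prove that
\begin{equation}
D_{-\infty}=\frac{\ln bs}{\ln\lambda},\qquad
D_1=\frac{\ln bs}{\ln bs-\frac{(b-1)(s-1)}{bs-1}\ln4},
\label{main1}
\end{equation}
and that $D_\infty\ge1$, with equality exactly when $b$ and $s$ are both odd. The first formula says that the zeros are nowhere sparser than at the physical critical point. For $b=s=2$, let $v_c=0.543689\ldots$ be the real root of $v^3+v^2+v=1$. We prove that
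\begin{equation}
D_{-\infty}=\frac{\ln2}{\ln[2/(1+v_c)]},\qquad
D_1=\frac32,\qquad
D_\infty=\frac{\ln4}{\ln[2(1+v_c)]}.
\label{main2}
\end{equation}
We also obtain the sharp rate of convergence of the zeros and, for $b=s=2$, the sharp decay of their maximal density and the optimal smoothness of the complex free energy.

Finding $D_{\pm\infty}$ means optimizing a Lyapunov exponent over all orbits. Bounding such an exponent by a change of metric is a standard idea of ergodic optimization \cite{Jen}, and a logarithmic metric was used for this model in Ref.~\cite{BL}. For Lyapunov maximization in the setting of hyperbolic rational maps, see also Ref.~\cite{LM}. The new ingredients here are two explicit sharp inequalities, Eqs.~(\ref{lower}) and (\ref{upper}).

Section II sets up the free energy, and Section III locates the zeros. Section IV derives the density and the two inequalities. Section V treats the limit of infinite $n$, and Section VI summarizes what is proved and what remains open. Throughout, $c$ and $C$ are positive constants depending only on $b$ and $s$, and $x\asymp y$ means $c\le x/y\le C$.

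\section{free energy}

Put $M=bs$. A $0$-bond is a single bond, and an $(n+1)$-bond consists of $b$ parallel chains, each made of $s$ copies of an $n$-bond. The $n$-lattice is the square lattice with every bond replaced by an $n$-bond. We write $\eta=J/k_BT$ and $v=\tanh\eta$.

A $0$-bond has weight $\cosh\eta\,(1+v\sigma\sigma')$. Summing over the inner spins of an $n$-bond gives $(\cosh\eta)^{M^n}(A_n+B_n\sigma\sigma')$, up to a power of $2$. The series and parallel rules give
\begin{equation}
A_{n+1}\pm B_{n+1}=(A_n^s\pm B_n^s)^b,\qquad (A_0,B_0)=(1,v).
\end{equation}
If $A_{n+1}$ and $B_{n+1}$ both vanish, so do $A_n$ and $B_n$. Hence these polynomials have no common zero. The effective coupling is $\tanh\eta^{(n)}=B_n/A_n=R^n(v)$, where $R^n$ is the $n$th iterate of the map of degree $M$
\begin{equation}
R=g_b\circ g_s,\qquad g_m(z)=\frac{1-z^m}{1+z^m}.
\label{map}
\end{equation}
For $b=s=2$ this is $R(v)=2v^2/(1+v^4)$.

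By Onsager's formula \cite{Ons}, the free energy per bond in units of $k_BT$ is $\mathrm{const}-\ln\cosh\eta-\Phi_n(v)$, with
\begin{align}
\Phi_n(v)&=\frac1{4M^n}\int_0^{2\pi}\!\!\int_0^{2\pi}\frac{d\theta\,d\phi}{4\pi^2}\,\ln|W_n|,\\
W_n&=(A_n^2+B_n^2)^2-2A_nB_n(A_n^2-B_n^2)(\cos\theta+\cos\phi).
\label{W}
\end{align}
We use the same expression for complex $v$.

\section{Fisher zeros}

Let $\mathcal P=\{0,\infty,1,-1\}$. The only critical points of $g_m$ are $0$ and $\infty$. Moreover, $g_m$ maps $\{0,\infty\}$ into $\{1,-1\}$ and $\{1,-1\}$ into $\{0,\infty\}$. Therefore $R(\mathcal P)\subset\mathcal P$, every point of $\mathcal P$ is critical for $R$, and all critical values of $R^n$ lie in $\mathcal P$.

Thus $R$ is critically finite and hyperbolic, as noted for $s=2$ in Ref.~\cite{BL}. Its Julia set $\mathcal J$ avoids $\mathcal P$. Like that of any critically finite map, it is connected, and so it is not the cloud of points suggested in Ref.~\cite{CH}. This is already known; see Ref.~\cite{Qiao}.

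We also note that $g_m(1/z)=-g_m(z)$, and that $g_m(-z)$ equals $g_m(z)$ for even $m$ and $1/g_m(z)$ for odd $m$. Hence pulling back by $g_m$ preserves invariance under the four spherical isometries
\begin{equation}
z\mapsto\pm z^{\pm1},
\label{sym}
\end{equation}
and $\mathcal J$ has these symmetries.

The polynomial $W_n$ has degree $4M^n$ and equals $1$ at $v=0$. Its roots are the solutions of
\begin{equation}
\sinh2\eta^{(n)}=e^{\pm i\omega},\qquad 2\cos\omega=\cos\theta+\cos\phi .
\label{omega}
\end{equation}
Give each root the mass $1/(4M^n)$, average over $\theta$ and $\phi$, and call the resulting probability measure $\nu_n$. Under Brascamp-Kunz boundary conditions, the partition function is a product of the factors $W_n$ over a grid of angles, times a boundary factor of negligible relative degree \cite{BK}. So $\nu_n$ is the thermodynamic limit of the distribution of the actual zeros. By construction,
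\begin{equation}
\nu_n=M^{-n}(R^n)^*\nu_0,\qquad
\Phi_n(v)=\int\ln|1-v/w|\,d\nu_n(w),
\label{pull}
\end{equation}
where the star denotes pullback. The support of $\nu_n$ is $\Gamma_n=R^{-n}(\Gamma_0)$, where $\Gamma_0$ is the pair of circles $|v\pm1|=\sqrt2$.

For $b=s=2$, Ref.~\cite{CH} lists additional isolated zeros at $R^{k-1}(v)=\pm i$, $1\le k\le n$. At these points $R^n(v)=\pm1$, so $W_n=4A_n^4\ne0$ and they are not zeros. The vanishing prefactor that suggests them is cancelled by the divergence of $\eta^{(n)}$. The same cancellation was observed for the hierarchical lattice in Ref.~\cite{BL}.

We next find how often each closed curve of $\Gamma_n$ covers a Fisher circle when $b=s=2$. The critical values are now $0,1,-1$. On the sphere, the exterior of $|v+1|=\sqrt2$ is a disc containing only the critical value $1$. The exterior of $|v-1|=\sqrt2$ contains only $-1$. There are three rules for taking preimages.

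(i) A disc containing only $1$ has two preimages, each of degree two. One contains only $1$, and the other only $-1$.

(ii) A disc containing only $-1$ has two preimages, each of degree two, around $\pm i$. They contain no critical value, since $R(0)=0$ and $R(\pm1)=1$.

(iii) A disc containing no critical value has four preimages of degree one, again without critical values.

By induction, $\Gamma_n$ is the union of two closed curves of covering degree $2^n$ and, for each $k=1,\dots,n$, of $2\cdot4^{n-k}$ closed curves of covering degree $2^k$. The total number of curves agrees with Ref.~\cite{CH}.

\section{density of zeros}

We work on the unit sphere, with coordinates and line element
\begin{equation}
X+iY=\frac{2z}{1+|z|^2},\qquad Z=\frac{1-|z|^2}{1+|z|^2},\qquad dl=\frac{2|dz|}{1+|z|^2}.
\end{equation}
Derivatives in this metric are written $\|\cdot\|$. Since $z\mapsto(1-z)/(1+z)$ is an isometry,
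\begin{equation}
\|g_m'(z)\|=m\,\frac{|z|+|z|^{-1}}{|z|^m+|z|^{-m}}\le m,
\label{sph}
\end{equation}
with equality only for $|z|=1$.

At $z=v$ we have $\sinh2\eta=(XZ+iY)/(1-X^2)$. The set $\Gamma_0$ is the pair of great circles $|X|=|Z|$. On it, $\sin\omega=2Y/(1+Y^2)$ and $|d\omega|=2\sqrt2\,|X|\,dl/(1+Y^2)$.

Lu and Wu showed that the angle in Eq.~(\ref{omega}) has probability density $\pi^{-2}|\sin\omega|K(|\sin\omega|)$, where $K(k)$ is the complete elliptic integral of modulus $k$ \cite{LW}. Each angle corresponds to two values of $v$. Using Landen's identity $K(2|Y|/(1+Y^2))=(1+Y^2)K(Y^2)$, their density per unit spherical length becomes
\begin{equation}
\rho_0=\frac{2\sqrt2}{\pi^2}\,\frac{|XY|\,K(Y^2)}{1+Y^2}.
\label{rho0}
\end{equation}

Define the half-step orbit by $z_0=v$ and $z_{j+1}=g_{m_j}(z_j)$, where $m_j=s$ for even $j$ and $m_j=b$ for odd $j$. Then $z_{2n}=R^n(v)$. Equations (\ref{pull}) and (\ref{sph}) give the density on $\Gamma_n$ at every level:
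\begin{equation}
\rho_n(v)=\frac{\|(R^n)'(v)\|}{M^n}\,\rho_0(z_{2n})
=\rho_0(z_{2n})\prod_{j=0}^{2n-1}\frac{|z_j|+|z_j|^{-1}}{|z_j|^{m_j}+|z_j|^{-m_j}}.
\label{rhon}
\end{equation}

The density $\rho_0$ vanishes at four points of each circle, namely its two real points and $\pm i$. For $b=s=2$, a curve of covering degree $2^k$ is therefore divided by the nodes of $\rho_n$ into exactly $2^{k+2}$ lobes. The peak counts reported in Ref.~\cite{CH} for $n\le2$ amount to one peak per lobe. The count conjectured there, $2^{n+2}$ on every descendant of the left circle, is the number of lobes on only four curves when $n\ge3$.

The size of $\rho_n$ is controlled by the stretching factor in Eq.~(\ref{rhon}), which we first bound from below. Put $a(z)=|z-z^{-1}|/2$, so that $a(v)=1/|\sinh2\eta|$. Direct calculation gives
\begin{equation}
a(g_m(z))=\frac1{a(z^m)},\qquad
\left|\frac{zg_m'(z)}{g_m(z)}\right|=m\,a(g_m(z)).
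\end{equation}
Suppose $z_{2n}\notin\mathcal P$, and let $y_j=\ln a(z_j)$. Since $|d\eta|=|dv/v|/(2a(v))$, the chain rule yields
\begin{equation}
\ln\left|\frac{d\eta^{(n)}}{d\eta}\right|=n\ln M+\sum_{j=0}^{2n-1}y_j .
\label{chain}
\end{equation}

Write $z=e^{-x}$, so that $a(z)=|\sinh x|$. The expansion
\begin{equation}
\sinh mx=\sum_{k\ \mathrm{odd}}\binom mk\sinh^kx\,\cosh^{m-k}x
\end{equation}
has positive coefficients, and $|\cosh x|^2\le1+|\sinh x|^2$. It follows that
\begin{equation}
|\sinh mx|\le\sinh\bigl(m\,\mathrm{arsinh}|\sinh x|\bigr).
\label{cheb}
\end{equation}
For $m\ge2$ and $z\notin\mathcal P$, equality in the $k=1$ term forces $\sinh x$ to be real. So equality holds exactly when $z$ is real.

Let $G_m(y)=\ln\sinh(m\,\mathrm{arsinh}\,e^y)$. With $x=\mathrm{arsinh}\,e^y>0$ we have $G_m'=m\tanh x/\tanh mx$, which lies strictly between $1$ and $m$. Hence $H_m(y)=G_m^{-1}(-y)$ is defined on the whole line and satisfies $-1<H_m'<0$. Equation (\ref{cheb}) says that $y_{j+1}\ge-G_{m_j}(y_j)$, that is,
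\begin{equation}
y_j\ge H_{m_j}(y_{j+1}),
\label{constraint}
\end{equation}
with equality exactly when $z_j$ is real.

Now define
\begin{equation}
V_0(y)=y,\qquad V_{j+1}(y)=y+V_j(H_{m_j}(y)).
\end{equation}
If $0<V_j'\le1$ everywhere, then
\begin{equation}
0<1-|H_{m_j}'(y)|\le V_{j+1}'(y)<1 .
\label{Vprime}
\end{equation}
By induction, every $V_j$ is strictly increasing. Telescoping and Eq.~(\ref{constraint}) then give
\begin{equation}
\sum_{j=0}^{2n}y_j-V_{2n}(y_{2n})
=\sum_{j=0}^{2n-1}\Bigl[V_j(y_j)-V_j\bigl(H_{m_j}(y_{j+1})\bigr)\Bigr]\ge0 .
\label{tele}
\end{equation}

For a real orbit every bracket vanishes. Each $g_m$ is a bijection of $(0,1)$, and $a$ maps $(0,1)$ bijectively onto $(0,\infty)$. So there is a unique real coupling $\hat\eta>0$ with the same value of $y_{2n}$ as $\eta$. Comparing the two orbits by Eqs.~(\ref{chain}) and (\ref{tele}), we reach the first inequality:
\begin{equation}
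\left|\frac{d\eta^{(n)}}{d\eta}\right|\ \ge\ \left.\frac{d\eta^{(n)}}{d\eta}\right|_{\hat\eta},
\qquad\text{where }\ \sinh2\hat\eta^{(n)}=|\sinh2\eta^{(n)}| .
\label{lower}
\end{equation}
On $\Gamma_n$ we have $|\sinh2\eta^{(n)}|=1$, so $\hat\eta$ is the critical coupling of the $n$-lattice. Thus, at every level and for all $b,s$, the stretching factor on the zero locus is smallest at the ferromagnetic transition point.

To estimate the right side, note that in the coordinate $y$ the inverse of $R$ on $(0,1)$ is $H_s\circ H_b$. Its slope lies in $(0,1)$ and tends to $1/b$ and $1/s$ at the two ends of the line, so it is a uniform contraction. Hence $R$ has a unique fixed point $v_c\in(0,1)$, with $\lambda=R'(v_c)>1$. Backward orbits in $(0,1)$ converge geometrically to $v_c$. Therefore
\begin{equation}
\left.\frac{d\eta^{(n)}}{d\eta}\right|_{\hat\eta}\asymp\lambda^n
\label{real}
\end{equation}
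uniformly for $y_{2n}$ in a fixed bounded interval. Every other point of $(0,1)$ is attracted to $0$ or $1$. By Eq.~(\ref{sym}), the only real points of $\mathcal J$ are $\pm v_c^{\pm1}$.

We turn to the upper bound, for $b=s=2$. Here $R=g\circ g$ with $g=g_2$. The fixed points of $g$ solve $z^3+z^2+z-1=0$. They are $v_c$ and a nonreal pair $z_*,\bar z_*$. The coefficients of the cubic give
\begin{equation}
|z_*|^2=\frac1{v_c},\qquad \mathrm{Re}\,z_*=-\frac{1+v_c}2,\qquad (1+v_c)|1+z_*|^2=2 .
\end{equation}
At a fixed point $g'(z)=-2/(1+z)$, so that
\begin{equation}
\lambda=\frac4{(1+v_c)^2}=1.6785\ldots,\qquad
\Lambda\equiv|R'(z_*)|=2(1+v_c)=3.0873\ldots
\label{mult}
\end{equation}

In the coordinates of the sphere, $g$ acts by
\begin{equation}
X'=\frac{2Z}{1+Z^2},\qquad Y'=-\frac{2XY}{1+Z^2}.
\label{XY}
\end{equation}
Put $Q=|XY|$ and $t=Z^2$. By Eqs.~(\ref{sph}) and (\ref{XY}), both the derivative and the change of $Q$ depend on $t$ alone:
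\begin{align}
\|g'(z)\|&=E(t),& E(t)&=\frac{2\sqrt{1-t}}{1+t},\\
Q(g(z))&=F(t)\,Q(z),& F(t)&=\frac{4\sqrt t}{(1+t)^2}.
\end{align}
At $z_*$ we have $|Z|=(1-v_c)/(1+v_c)=v_c^2$, so $t=t_*\equiv v_c^4=0.0873\ldots$. Since $z_*$ is fixed and $Q(z_*)>0$, we have $F(t_*)=1$ and $E(t_*)=\sqrt\Lambda$.

For $0<t<1$, both $\ln E$ and $\ln F$ are strictly concave functions of $\ln t$. Their derivatives with respect to $\ln t$ are $-t(3-t)/[2(1-t^2)]$ and $(1-3t)/[2(1+t)]$. Choose
\begin{equation}
\kappa=\frac{t_*(3-t_*)}{(1-t_*)(1-3t_*)} .
\end{equation}
Since $t_*<0.1$, we have $0<\kappa<1$. The concave function $\ln E+\kappa\ln F$ is stationary at $t_*$. Consequently
\begin{equation}
E(t)F(t)^\kappa\le\sqrt\Lambda\qquad(0\le t\le1),
\label{EF}
\end{equation}
with equality only at $t=t_*$. Multiplying along an orbit gives the second inequality, valid on the whole sphere:
\begin{equation}
\|(R^n)'(v)\|\;Q(R^n(v))^\kappa\le\Lambda^n\,Q(v)^\kappa\le\Lambda^n .
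\label{upper}
\end{equation}

By Eq.~(\ref{rho0}), $\rho_0$ equals $Q$ times a factor that diverges only logarithmically as $X\to0$. Since $\kappa<1$, it follows that $\rho_0\le CQ^\kappa$. Equations (\ref{rhon}) and (\ref{upper}) then give $\rho_n\le C(\Lambda/4)^n$.

For the reverse inequality, fix $w\in\Gamma_0$ with $\rho_0(w)>0$. Its iterated preimages accumulate at every point of $\mathcal J$, so one of them lies in a linearizing neighborhood of $z_*$. Pulling this point back by the branch that fixes $z_*$ gives points of $\Gamma_n$ where $\rho_n\asymp(\Lambda/4)^n$. Thus, for the ordinary diamond,
\begin{equation}
\max_{\Gamma_n}\rho_n\asymp\left(\frac{1+v_c}2\right)^n=(0.7718\ldots)^n .
\label{maxrho}
\end{equation}

\section{Julia set and infinite $n$ limit}

Let $\mu$ be the measure of maximal entropy of $R$. Its support is $\mathcal J$, and it satisfies $\mu=M^{-1}R^*\mu$ \cite{Ly,FLM}. Remove from the sphere four small open discs around the points of $\mathcal P$, chosen so that $R$ maps their union into itself. The remaining compact connected set $\Omega$ contains $\mathcal J$ and $\Gamma_0$ in its interior, and $R^{-1}(\Omega)\subset\Omega$. On $\Omega$ the metrics $dl$, $|dv|$ and $|d\eta|$ are comparable. Equations (\ref{lower}) and (\ref{real}) give
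\begin{equation}
\|(R^n)'(v)\|\ge c\lambda^n\qquad\text{whenever }R^n(v)\in\Omega .
\label{expand}
\end{equation}

We first find the rate of convergence of the zeros. Join $w\in\Gamma_0$ to $w'\in\mathcal J$ by a path in $\Omega$ of bounded length. Its $M^n$ lifts under $R^n$ pair the preimages of $w$ with those of $w'$. By Eq.~(\ref{expand}), each lift has length at most $C\lambda^{-n}$. Averaging over $\nu_0\times\mu$ transports $\nu_n$ to $\mu$ with no mass moving farther than $C\lambda^{-n}$.

To see that this is sharp, let $h=\sqrt2-1$ be the critical point of the square lattice. If $R(h)=h$, then $u=g_s(h)\in\mathbb Q(\sqrt2)$ would satisfy $u^b=(1-h)/(1+h)=h$. This is impossible, because $h$ is a fundamental unit. Hence $h\neq v_c$, and a disc around $h$ lies in $\Omega\setminus\mathcal J$. Apply Koebe's one-quarter theorem to the branch of $R^{-n}$ on this disc that maps $h$ into $(0,1)$. By Eq.~(\ref{real}), the critical point of the $n$-lattice is at distance at least $c\lambda^{-n}$ from $\mathcal J$. Thus, for all $b,s$,
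\begin{equation}
d_H(\Gamma_n,\mathcal J)\asymp d_\infty(\nu_n,\mu)\asymp\lambda^{-n},
\label{rate}
\end{equation}
where $d_H$ is the Hausdorff distance and $d_\infty$ is the $\infty$-Wasserstein distance.

For the multifractal structure we use the thermodynamic formalism of hyperbolic rational maps \cite{Lopes,PW}, in the following form. For an invariant probability measure $\xi$ on $\mathcal J$, let $S(\xi)$ be its entropy and $\chi(\xi)=\int\ln|R'|\,d\xi$ its Lyapunov exponent. Then $\tau=(q-1)D_q$ is the solution of
\begin{equation}
\max_\xi\,[S(\xi)+\tau\chi(\xi)]=q\ln M .
\label{var}
\end{equation}
The maximum is attained at a unique measure $\xi_q$. The points where $\mu$ has local dimension $\alpha=\ln M/\chi(\xi_q)$ form a set of Hausdorff dimension $f(\alpha)=S(\xi_q)/\chi(\xi_q)$. In particular, $D_0=\dim_H\mathcal J$ and $D_1=\ln M/\chi(\mu)$. Unless $\chi$ is the same for all $\xi$, the function $D_q$ is strictly decreasing, and $f$ is analytic and strictly concave on $(D_\infty,D_{-\infty})$.

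Since $0\le S\le\ln M$, Eq.~(\ref{var}) gives
\begin{equation}
D_{-\infty}=\frac{\ln M}{\min\chi},\qquad D_\infty=\frac{\ln M}{\max\chi}.
\end{equation}
It also shows that the limit points of $\xi_q$ as $q\to-\infty$ minimize $\chi$, and those as $q\to+\infty$ maximize it. Entropy is upper semicontinuous here. So $f$ tends to zero at an end of the spectrum if all the corresponding extremal measures have finite support. It remains to evaluate $\min\chi$, $\max\chi$ and $\chi(\mu)$.

For the minimum, integrate Eq.~(\ref{tele}) with respect to $\xi$. By Eqs.~(\ref{chain}) and (\ref{real}), the left side becomes $n[\chi(\xi)-\ln\lambda]+O(1)$. On $\mathcal J$ the $y_j$ lie in a fixed bounded interval, and on bounded intervals Eq.~(\ref{Vprime}) gives $V_j'\ge c$ uniformly in $j$. Keeping the terms with even $j$ on the right and letting $n\to\infty$, we obtain
\begin{equation}
\chi(\xi)-\ln\lambda\ge c\int[y_0-H_s(y_1)]\,d\xi\ge0 .
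\end{equation}
The integrand vanishes only at real points. Thus $\min\chi=\ln\lambda$, attained at $v_c$, and every minimizing measure is carried by the four points $\pm v_c^{\pm1}$. This proves the first formula of Eq.~(\ref{main1}), and it shows that $f$ tends to zero at $D_{-\infty}$. Since $\mu$ is not a minimizer, the spectrum is nondegenerate for all $b,s$.

For the maximum, Eq.~(\ref{sph}) gives $\|R'\|\le M$, so $D_\infty\ge1$. If $\|(R^2)'(z_0)\|=M^2$, then $z_0,\dots,z_3$ all lie on the unit circle. Now $g_m$ maps that circle to the imaginary axis, so $z_1,z_2,z_3\in\{i,-i\}$. But $g_m(\pm i)\in\{0,\infty\}$ for even $m$, so $b$ and $s$ must both be odd. By compactness,
\begin{equation}
\max\|(R^2)'\|<M^2\qquad\text{if $M$ is even},
\label{even}
\end{equation}
and then $D_\infty>1$. If $b$ and $s$ are odd, $R$ permutes $\{i,-i\}$, and $\|R'\|=M$ at both points. Then $D_\infty=1$, and by the same argument every maximizing measure is carried by $\{i,-i\}$.

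Now let $b=s=2$, and let $\xi$ be ergodic. The set $\{Q=0\}$ consists of the real and imaginary axes, which $R$ maps into the real axis. So this set has measure $0$ or $1$. If its measure is $1$, then $\xi$ is carried by real points of $\mathcal J$, and $\chi(\xi)=\ln\lambda<\ln\Lambda$. Otherwise, by Eq.~(\ref{EF}), almost everywhere
\begin{equation}
\ln\|R'\|+\kappa(\ln Q\circ R-\ln Q)=\ln\Lambda-\psi ,
\end{equation}
where $\psi\ge0$ vanishes only if $Z^2=t_*$ at both $z$ and $g(z)$. Average this identity along a typical orbit. By recurrence, $Q$ stays bounded below along a subsequence of times, so the telescoping term drops out. Birkhoff's theorem gives
\begin{equation}
\chi(\xi)=\ln\Lambda-\int\psi\,d\xi .
\end{equation}
Thus $\max\chi=\ln\Lambda$, attained at $z_*$. For a maximizing measure $Z^2=t_*$ at almost every half-step. Equation (\ref{XY}) then fixes $X^2$ as well, so the support is finite. By ergodic decomposition, the same holds for all maximizing measures. Together with Eq.~(\ref{mult}), this proves the two outer formulas of Eq.~(\ref{main2}), and it shows that $f$ tends to zero at both ends.

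The exponent $\chi(\mu)$ can be expressed through the critical orbits by a general formula \cite{DeM}, but here symmetry gives it directly. Put $\mu'=b^{-1}g_b^*\mu$, so that $\mu=s^{-1}g_s^*\mu'$. Then $g_s$ carries $\mu$ to $\mu'$, and $g_b$ carries $\mu'$ to $\mu$. The measure $\mu$ is invariant under multiplication by $s$th roots of unity, and $\mu'$ under multiplication by $b$th roots of unity. Both have the symmetries of Eq.~(\ref{sym}), because $\nu_0$ has them and $\nu_n\to\mu$.

Let $L$ and $L'$ be the averages of $\ln|1-z|$ with respect to $\mu$ and $\mu'$. By symmetry, $\ln|1+z|$ has the same averages, and $\ln|z|$ has average zero. The $\mu$-average of $\ln|1-z^s|$ is $sL$. On the other hand, $1-z^s=2w/(1+w)$ with $w=g_s(z)$. This relation and its counterpart for $g_b$ give
\begin{equation}
sL=\ln2-L',\qquad bL'=\ln2-L .
\end{equation}
Hence $L+L'=(b+s-2)\ln2/(M-1)$. The averages of $\ln a$ are $2L-\ln2$ and $2L'-\ln2$. Equation (\ref{chain}) then yields
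\begin{equation}
\chi(\mu)=\ln M+2(L+L')-\ln4=\ln M-\frac{(b-1)(s-1)}{M-1}\ln4 .
\end{equation}
This completes the proof of Eqs.~(\ref{main1}) and (\ref{main2}). In particular, the Julia set of the ordinary diamond has Hausdorff dimension strictly greater than $3/2$.

The extreme exponents also give bounds that hold uniformly on $\mathcal J$. Fix $\delta>0$ so that the discs $B(w,2\delta)$, $w\in\mathcal J$, lie in $\Omega$. For $z\in\mathcal J$, the branch of $R^{-n}$ that sends $R^n(z)$ to $z$ is univalent on $B(R^n(z),2\delta)$. The image of $B(R^n(z),\delta)$ has $\mu$-measure $\asymp M^{-n}$. By Koebe's distortion theorem, it lies between two discs around $z$ with radii $\asymp1/|(R^n)'(z)|$. In view of the uniform expansion in Eq.~(\ref{expand}),
\begin{equation}
\mu(B(z,r))\asymp M^{-n}\qquad\text{when }r\asymp1/|(R^n)'(z)| .
\label{ball}
\end{equation}

For $b=s=2$, each disc $B(w,\delta)$ contains a point with $Q\ge c$. So Eq.~(\ref{upper}) and the distortion theorem give $|(R^n)'|\le C\Lambda^n$ on $\mathcal J$. Combining this with Eqs.~(\ref{expand}) and (\ref{ball}), we find for all $z\in\mathcal J$ and $0<r\le1$
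\begin{equation}
c\,r^{D_{-\infty}}\le\mu(B(z,r))\le C\,r^{D_\infty}.
\label{frost}
\end{equation}
The left side gives the exact order at $v_c$, and the right side gives it at $z_*$. The left inequality holds for all $b,s$.

Finally, consider the limiting free energy $\Phi(v)=\int\ln|1-v/w|\,d\mu(w)$. Up to explicit elementary terms and factors, the complex internal energy is
\begin{equation}
U(v)=2\,\frac{\partial\Phi}{\partial v}=\int\frac{d\mu(w)}{v-w}.
\end{equation}
Suppose $\mu(B(z,r))\le Cr^{1+\gamma}$ for all $z$ and $r$, with $0<\gamma<1$, and let $\epsilon=|v-v'|$. Summing over dyadic annuli shows that the region $|w-v|\le2\epsilon$ contributes $O(\epsilon^\gamma)$ to each of $U(v)$ and $U(v')$. The remaining region contributes at most
\begin{equation}
C\epsilon\int_{|w-v|>2\epsilon}\frac{d\mu(w)}{|w-v|^2}=O(\epsilon^\gamma)
\end{equation}
to their difference. So $U$ is H\"older continuous with exponent $\gamma$. Conversely, if $U$ is continuous, Gauss's law gives
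\begin{equation}
\mu(B(z,r))\le r\max_{|v-z|=r}|U(v)-U(z)| .
\label{gauss}
\end{equation}

For even $M$, Eqs.~(\ref{even}) and (\ref{ball}) provide some $\gamma>0$. For odd $M$, Eq.~(\ref{ball}) gives $\mu(B(i,r))\asymp r$, and Eq.~(\ref{gauss}) rules out continuity. Thus the complex internal energy is continuous in the whole plane if and only if $bs$ is even. For the ordinary diamond, Eq.~(\ref{frost}) shows that it is H\"older continuous with exponent
\begin{equation}
\gamma=\frac{\ln4}{\ln[2(1+v_c)]}-1=0.2297\ldots,
\end{equation}
and Eq.~(\ref{gauss}) at $z_*$ excludes every larger exponent. This extends the continuity theorem of Ref.~\cite{BL} from one domain to the entire plane.

\section{summary and discussion}

The density of Fisher zeros of the diamond-decorated square lattice is given at every level by Eq.~(\ref{rhon}). The zeros form closed curves with no isolated points, and they approach the Julia set at the exact rate $\lambda^{-n}$. Their limiting distribution, which is also that of the diamond hierarchical lattice, has a nondegenerate multifractal spectrum for every cell. Its largest scaling exponent is $\ln bs/\ln\lambda$, the exponent of the singular part of the physical free energy. Its information dimension is given by Eq.~(\ref{main1}).

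For the ordinary diamond, the spectrum runs exactly from $1.2297\ldots$ to $2.6765\ldots$ and vanishes at both ends. The zeros are densest at the complex fixed points and sparsest at the real one. Since $\lambda\Lambda^2=16$, the two extreme exponents obey
\begin{equation}
\frac1{D_{-\infty}}+\frac2{D_\infty}=2 .
\end{equation}

Three questions remain open. For even $bs>4$ we have proved $D_\infty>1$ but have not found its value, because the identity for $Q$ behind Eq.~(\ref{upper}) is special to $g_2$. We have no closed form for $D_0$. We have also not shown that each lobe of the density carries only one maximum.

\end{document}
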